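\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{}[section]
\DeclareMathOperator{\dpw}{dpw}
\DeclareMathOperator{\dtw}{dtw}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TD}{\mathcal{T}^{\triangle}}

\begin{document}

\title{Unavoidable minors in digraphs of large directed pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unavoidable butterfly minors for directed pathwidth. A class
of digraphs closed under butterfly minors has bounded directed pathwidth if and
only if it omits all members of large index from five explicit families: the
cylindrical grids, and four families modelled on binary trees. All five
families are needed.
\end{abstract}

\maketitle

\section{Introduction}

Directed pathwidth is the standard extension of pathwidth to digraphs
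(see~\cite{Barat}). A \emph{directed path-decomposition} of a digraph $D$ is a
sequence of \emph{bags} $B_1,\dots,B_n\subseteq V(D)$ in which the bags
containing any given vertex form a non-empty interval, and every arc $uv$ has
$u\in B_i$ and $v\in B_j$ for some $i\le j$. The \emph{directed pathwidth}
$\dpw(D)$ is the least $p\ge0$ for which this can be done with bags of size at
most $p+1$.

For undirected graphs, Robertson and Seymour~\cite{RS} found the obstructions
to small pathwidth.

\begin{theorem}\label{forest}
A minor-closed class of graphs has bounded pathwidth if and only if it omits
some tree.
\end{theorem}

For digraphs, the usual containment relation is the following. An arc $uv$ is
\emph{butterfly contractible} if $u$ has out-degree $1$ or $v$ has in-degree
$1$. A \emph{butterfly minor} of $D$ is obtained by repeatedly deleting
vertices, deleting arcs, and contracting butterfly contractible arcs.

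The \emph{cylindrical grid} $\Cyl_\ell$ consists of disjoint directed cycles
$v^i_1\dots v^i_{2\ell}$ for $1\le i\le\ell$, the directed paths
$v^1_j\dots v^\ell_j$ for odd $j$, and the directed paths
$v^\ell_j\dots v^1_j$ for even $j$. Kawarabayashi and Kreutzer~\cite{KK} showed
that these grids are the obstructions for directed treewidth, denoted $\dtw$.

\begin{theorem}\label{grid}
For every $\ell\ge1$ there is a positive integer $g(\ell)$ such that every
digraph $D$ with $\dtw(D)\ge g(\ell)$ has $\Cyl_\ell$ as a butterfly minor.
\end{theorem}

What are the obstructions for directed pathwidth? Fradkin and
Seymour~\cite{FS} answered this for tournaments. For general digraphs,
Erde~\cite{Erde} proved that large directed pathwidth forces every fixed
arborescence as a butterfly minor. Arborescences have directed pathwidth $0$,
however, so they do not certify that the width is large. In 2025, Hatzel, Kwon,
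Lee and Wiederrecht~\cite{HKLW} solved the corresponding problem for cycle
rank, and listed directed pathwidth among the parameters whose unavoidable
structures were still unknown.

We solve this problem. The answer consists of the cylindrical grids and four
further families, shown in Figure~\ref{fig}. A \emph{digon} is a directed cycle
of length $2$, and to \emph{bidirect} a graph is to replace each edge by a
digon. Let $\Gamma_\ell$ be the complete binary tree with $2^\ell$ leaves.

Let $\TT_0=\TD_0$ be the set of bidirected paths with at least two vertices,
rooted at one end. A member of $\TT_{\ell+1}$ is formed from two members of
$\TT_\ell$ and a path in $\TT_0$, all disjoint, by identifying their three
roots. A member of $\TD_{\ell+1}$ is formed from two members of $\TD_\ell$ and
a path in $\TD_0$, all disjoint, by adding a directed triangle on their three
roots. In both cases the new root is the other end of the path. Thus $\TT_\ell$
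consists of the bidirected subdivisions of $\Gamma_\ell$ with a path attached
at the root, and $\TD_\ell$ arises by replacing each vertex with three
neighbours by a directed triangle.

For the other two families, let $A$ and $B$ be disjoint digraphs with ordered
pairs of \emph{terminals} $(s_1,t_1)$ and $(s_2,t_2)$. Add a digon on two new
vertices $s$ and $t$, and take $(s,t)$ as the new pair of terminals. Then form
\begin{itemize}
\item $A\parallel B$ by adding the arcs $ss_1$, $ss_2$, $t_1t$, $t_2t$;
\item $A\circ B$ by adding the arcs $ss_1$, $t_1s_2$, $t_2t$.
\end{itemize}
Let $\Pi_0=\Sigma_0$ be a digon whose two vertices are its terminals, and let
$\Pi_{\ell+1}:=\Pi_\ell\parallel\Pi_\ell$ and
$\Sigma_{\ell+1}:=\Sigma_\ell\circ\Sigma_\ell$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,v/.style={circle,fill,inner sep=1.7pt},
  a/.style={-stealth},d/.style={line width=1.8pt}]
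\begin{scope}
\node[v](r) at (0,2){}; \node[v](c) at (0,1){}; \node[v](x) at (-.8,0){};
\node[v](z) at (.4,.5){}; \node[v](y) at (.8,0){};
\draw[d](r)--(c)--(x) (c)--(z)--(y);
\end{scope}
\begin{scope}[xshift=2.7cm]
\node[v](r) at (0,2){}; \node[v](c) at (0,1.3){};
\node[v](x) at (-.45,.6){}; \node[v](y) at (.45,.6){};
\node[v](p) at (-.8,0){}; \node[v](q) at (.8,0){};
\draw[d](r)--(c) (x)--(p) (y)--(q);
\draw[a](c)--(x); \draw[a](x)--(y); \draw[a](y)--(c);
\end{scope}
\begin{scope}[xshift=6cm]
\node[v](s) at (-.5,2){}; \node[v](t) at (.5,2){};
\node[v](s1) at (-1.4,0){}; \node[v](t1) at (-.4,0){};
\node[v](s2) at (.4,0){}; \node[v](t2) at (1.4,0){};
\draw[d](s)--(t) (s1)--(t1) (s2)--(t2);
\draw[a](s)--(s1); \draw[a](s)--(s2); \draw[a](t1)--(t); \draw[a](t2)--(t);
\end{scope}
\begin{scope}[xshift=9.8cm]
\node[v](s) at (-.5,2){}; \node[v](t) at (.5,2){};
\node[v](s1) at (-1.4,0){}; \node[v](t1) at (-.4,0){};
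\node[v](s2) at (.4,0){}; \node[v](t2) at (1.4,0){};
\draw[d](s)--(t) (s1)--(t1) (s2)--(t2);
\draw[a](s)--(s1); \draw[a](t1)--(s2); \draw[a](t2)--(t);
\end{scope}
\end{tikzpicture}
\caption{From left to right: a member of $\TT_1$, a member of $\TD_1$, $\Pi_1$,
and $\Sigma_1$. Thick lines are digons.}
\label{fig}
\end{figure}

An \emph{obstruction of index $\ell$} is $\Cyl_\ell$, $\Pi_\ell$,
$\Sigma_\ell$, or a member of $\TT_\ell\cup\TD_\ell$. Our main result says that
obstructions cannot be avoided.

\begin{theorem}\label{main}
For every $\ell\ge1$ there is an integer $p$ such that every digraph of
directed pathwidth greater than $p$ has an obstruction of index $\ell$ as a
butterfly minor.
\end{theorem}

Conversely, obstructions of large index have large directed pathwidth, so
\ref{main} gives a directed analogue of \ref{forest}. None of the five families
can be dropped, and the paths of arbitrary length in $\TT_\ell$ and $\TD_\ell$
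cannot be traded for a finite list of digraphs.

We derive \ref{main} from \ref{grid} and the next statement, whose proof does
not use \ref{grid}.

\begin{theorem}\label{bounded}
For all $k,\ell\ge1$ there is an integer $p=O(k\ell^2)$ such that every digraph
$D$ with $\dtw(D)<k$ and $\dpw(D)>p$ has $\Pi_\ell$, $\Sigma_\ell$, or a member
of $\TT_\ell\cup\TD_\ell$ as a butterfly minor.
\end{theorem}

If directed cycles may also be contracted, one obtains the \emph{directed
minors} of Kintali and Zhang~\cite{KZ}. For this relation the four families
merge into one, and the bound improves.

\begin{theorem}\label{dirminor}
For all $k,\ell\ge1$ there is an integer $p=O(k\ell)$ such that every digraph
$D$ with $\dtw(D)<k$ and $\dpw(D)>p$ has the bidirected $\Gamma_\ell$ as a
directed minor.
\end{theorem}

The undirected case of \ref{dirminor} is due to Groenland, Joret, Nadara and
Walczak~\cite{GJNW}, who also showed that the order $k\ell$ is optimal.

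Our strategy comes from the proof by Huynh, Joret, Micek and Wood~\cite{HJMW}
of Seymour's conjecture on $2$-connected graphs of large pathwidth (proved
independently by Dang and Thomas~\cite{DT}). They grow a binary tree of ears,
classify each branching as nested or split, and use a Ramsey lemma for binary
trees to make all branchings alike. Here $\parallel$ and $\circ$ play the roles
of nested and split, and the same Ramsey argument is used a second time to
separate $\TT_\ell$ from $\TD_\ell$. The ears in~\cite{HJMW} are grown along a
tree supplied by \ref{forest}, and no such starting point is available for
digraphs. We replace it by a new fact: if $D$ is strongly connected and
$\dtw(D)<k$, then from any vertex to any other there is a directed path whose
deletion lowers the directed pathwidth by at most $3k$.

Section~\ref{sec:nec} shows that the five families are necessary.
Sections~\ref{sec:ladder} and~\ref{sec:tripod} treat two intermediate
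structures, ladder trees and tripod trees. Section~\ref{sec:rich} finds one of
them in every sufficiently `rich' digraph, and Section~\ref{sec:find} finds
rich digraphs. The pieces are assembled in Section~\ref{sec:proof}.

\section{Necessity}\label{sec:nec}

Digraphs are finite and have no loops or parallel arcs; any that are created by
a contraction are removed. Paths and cycles in digraphs are directed, a path
may be a single vertex, and $xPy$ is the subpath of $P$ from $x$ to $y$.
\emph{Disjoint} means vertex-disjoint, and \emph{strong} means non-null and
strongly connected. By concatenating decompositions in a topological order, the
directed pathwidth of a digraph is the maximum over its strong components.

The results of this section show that \ref{main} has the right form. They are
not used in its proof.

\begin{theorem}\label{monotone}
If $H$ is a directed minor of $D$, then $\dpw(H)\le\dpw(D)$.
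\end{theorem}

\begin{proof}
Let $[l_v,r_v]$ index the bags containing $v$. The condition on an arc $uv$ is
that $l_u\le r_v$. Deletions cause no difficulty. The union of the intervals of
the vertices of a cycle is an interval, since otherwise some arc would cross a
gap from right to left. When contracting the cycle, give this union to the new
vertex. When contracting an arc $uv$ where $u$ has out-degree $1$, give the new
vertex the interval $[l_v,\max\{r_u,r_v\}]$, which is contained in
$[l_u,r_u]\cup[l_v,r_v]$. The case where $v$ has in-degree $1$ is symmetric.
\end{proof}

\begin{theorem}\label{unbounded}
The minimum directed pathwidth of an obstruction of index $\ell$ tends to
infinity with $\ell$.
\end{theorem}

\begin{proof}
Cylindrical grids have unbounded directed treewidth, and bounded directed
pathwidth implies bounded directed treewidth (see~\cite{JRST,HKLW}).

The two vertices of a digon share a bag. So the directed pathwidth of the
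bidirected $\Gamma_m$ is the pathwidth of $\Gamma_m$, which is
$\lceil m/2\rceil$. By \ref{monotone}, it suffices to find this digraph as a
directed minor. For $\Pi_m$ and for members of $\TT_m\cup\TD_m$, this is done
by contracting triangles and digons. Contracting the digons of $\Sigma_j$ gives
a digraph $F_j$, where $F_0$ is a single vertex and $F_{j+1}$ consists of two
copies of $F_j$ and a triangle through their roots and a new root. In
$F_{j+1}$, delete one copy of $F_j$ except for its root, and contract the arc
leaving that root. The top triangle becomes a digon. Doing this in both halves
of $F_{j+2}$ and contracting the top triangle of $F_{j+2}$ leaves a root joined
by digons to the roots of two copies of $F_j$. By induction, the bidirected
$\Gamma_m$ is a directed minor of $\Sigma_{2m}$.
\end{proof}

\begin{theorem}\label{independent}
For all sufficiently large $\ell$, no member of one of the five families has an
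obstruction of index $\ell$ from another family as a butterfly minor.
\end{theorem}

\begin{proof}
Consider the following properties of a digraph.
\begin{enumerate}
\item[(a)] Some vertex lies on three distinct cycles.
\item[(b)] There are three disjoint cycles, any two of which lie in a strong
subdigraph avoiding the third.
\item[(c)] There are cycles $C_1,\dots,C_5$ such that consecutive ones
intersect in a path and all other pairs are disjoint.
\end{enumerate}
Each passes from a butterfly minor to its host. Indeed, suppose that $uv$ is
contracted, where by symmetry $u$ has out-degree $1$, and call the new vertex
$v$. Lift a subdigraph by replacing each arc $xv$ that was not present before
with the path $xuv$. Distinct cycles lift to distinct cycles, and lifting
preserves disjointness, strong connectivity, and the property that two cycles
intersect in a path. Note also that the underlying graph of a butterfly minor
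is a minor of the underlying graph of its host.

Members of $\TT_m$ have trees as their underlying graphs, and the other
obstructions of large index do not. Members of $\TD_m$ fail (a), and the other
obstructions of large index satisfy it.

In the natural drawing of $\Cyl_m$, every cycle winds around the cylinder. So
one of any three disjoint cycles separates the other two, and (b) fails. The
other obstructions of large index satisfy (b): take three bottommost digons
from three different index-$1$ pieces.

Next we show that $\Pi_m$ and $\Sigma_m$ fail (c), which holds in
$\TT_\ell\cup\TD_\ell$ for large $\ell$. Each node $x$ of the recursive
construction gives a subdigraph $L_x$ with terminals $(s_x,t_x)$, which can be
entered only at $s_x$ and left only at $t_x$. Every cycle uses an arc $t_xs_x$,
and then lies in $L_x$. So $x$ is unique; call it the \emph{top} of the cycle.
Suppose that cycles $C$ and $C'$ with distinct tops $x$ and $y$ intersect in a
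path. We may assume that $L_y\subseteq L_x$. Then $C$ contains $s_y$ and $t_y$
but not the arc $t_ys_y$, which forces $V(C')\subseteq V(C)$. In (c), none of
$C_2,C_3,C_4$ has its vertex set contained in a neighbouring cycle, since its
two neighbours are disjoint. Hence these three cycles have the same top, and
$C_2$ meets $C_4$, a contradiction.

The underlying graph of $\Sigma_m$ is outerplanar, while those of $\Pi_\ell$
and $\Cyl_\ell$ are not when $\ell$ is large. Finally, the underlying graphs of
$\Sigma_\ell$ and $\Cyl_\ell$ have that of $\Sigma_3$ as a minor when $\ell$ is
large. It remains to show that the underlying graph
$\Gamma_m\mathbin{\square}K_2$ of $\Pi_m$ does not. The underlying graph of
$\Sigma_3$ has maximum degree $3$, so we would have a subdivision of it. In
particular, we would have an undirected cycle $C$ and three disjoint paths,
each with only its ends on $C$ and no edge in $C$, whose ends bound three
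disjoint segments of $C$. But $C$ is the boundary of $P\mathbin{\square}K_2$
for some path $P$ of $\Gamma_m$, and each of the three paths joins the two
copies of a vertex of $P$. So the ends of one of them separate the ends of the
other two on $C$, a contradiction.
\end{proof}

\begin{theorem}\label{nofinite}
Let $\mathcal F$ be a finite set of digraphs, each of directed pathwidth at
least $3$. For every $\ell$, some member of $\TT_\ell$ has no butterfly minor
in $\mathcal F$.
\end{theorem}

\begin{proof}
Passing to strong components, we may assume that the members of $\mathcal F$
are strong. Suppose that the underlying graph of a digraph is a forest and that
$uv$ is contracted, where by symmetry $u$ has out-degree $1$. Then $u$ is in no
digon except possibly with $v$, and no new digon appears. Hence every strong
butterfly minor of a bidirected tree is isomorphic to a bidirected subtree.
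Build a member of $\TT_\ell$ from paths of length greater than
$n:=\max_{F\in\mathcal F}|V(F)|$. A subtree with at most $n$ vertices then has
at most one vertex of degree $3$, and so has pathwidth at most $2$.
\end{proof}

\section{Ladder Trees}\label{sec:ladder}

A \emph{rooted digraph} $(H,I,O)$ is a digraph $H$ with a set
$I\subseteq V(H)$ of \emph{entries} and a set $O\subseteq V(H)$ of
\emph{exits}. A \emph{rooted minor} is obtained by repeating the following
operations:
\begin{itemize}
\item delete an arc, or a vertex outside $I\cup O$;
\item contract an arc $uv$ such that $u\notin O$ and $u$ has out-degree $1$, or
$v\notin I$ and $v$ has in-degree $1$. The new vertex is an entry if $u$ or $v$
was, and likewise for exits.
\end{itemize}
Rooted minors are butterfly minors. We write $(H,s,t)$ for $(H,\{s\},\{t\})$,
where possibly $s=t$. A digraph $H$ with terminals $(s,t)$ is regarded as
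$(H,s,t)$, and one with a root $r$ as $(H,r,r)$.

An out-tree whose non-root vertices have in-degree $1$ in $H$ and are not
entries can be contracted to one vertex, and symmetrically for in-trees. In
particular, a vertex outside $I\cup O$ with in- and out-degree $1$ can be
\emph{suppressed} by contracting an incident arc. The next observation follows
directly from the definitions, and lets us work inside one piece of a digraph
at a time.

\begin{theorem}\label{local}
Let $H$ be an induced subdigraph of a rooted digraph $G$. Let
$I\subseteq V(H)$ contain each vertex of $H$ that is an entry of $G$ or has an
in-neighbour outside $H$. Let $O\subseteq V(H)$ contain each vertex of $H$ that
is an exit of $G$ or has an out-neighbour outside $H$. Then every sequence of
operations allowed in $(H,I,O)$ is allowed in $G$.
\end{theorem}

Thus replacing $A$ and $B$ by rooted minors turns $A\parallel B$ or $A\circ B$
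into a rooted minor of itself. We can also discard one side.

\begin{theorem}\label{discard}
If $A$ and $B$ are strong digraphs with terminals, then each of them is a
rooted minor of $A\parallel B$ and of $A\circ B$.
\end{theorem}

\begin{proof}
By symmetry, consider $A$, with terminals $(s_1,t_1)$. There is a path from $s$
to $s_1$ and a path from $t_1$ to $t$, each with just one vertex in $A$, that
are disjoint outside $A$. Keep only $A$ and these two paths, and contract the
paths.
\end{proof}

The \emph{ladder tree} of height $0$ is $\Pi_0$. A ladder tree of height $m+1$
is a digraph $A\parallel B$ or $A\circ B$, where $A$ and $B$ are ladder trees
of height $m$. Ladder trees are strong. They are our counterpart of the binary
ear trees of~\cite{HJMW}, and the Ramsey argument given there carries over.

\begin{theorem}\label{ladderramsey}
For all $a,b\ge0$, every ladder tree of height $a+b$ has $\Pi_a$ or $\Sigma_b$
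as a rooted minor.
\end{theorem}

\begin{proof}
Use induction on $a+b$. If $a=0$ or $b=0$, keep only the digon on the
terminals. Otherwise, suppose first that the ladder tree is $A\parallel B$.
Each of $A$ and $B$ has $\Pi_{a-1}$ or $\Sigma_b$ as a rooted minor. If one of
them has $\Sigma_b$, apply \ref{discard}. If both have $\Pi_{a-1}$, we obtain
$\Pi_a$ by \ref{local}. For $A\circ B$, argue in the same way with $\Pi_a$ and
$\Sigma_{b-1}$.
\end{proof}

\section{Tripod Trees}\label{sec:tripod}

A \emph{tripod} has three distinct \emph{ends} and is of one of two kinds. A
tripod of the \emph{first kind} consists of three bidirected paths, from a
common vertex to the three ends, that are otherwise disjoint. A tripod of the
\emph{second kind} consists of a directed triangle and three disjoint
bidirected paths from its vertices to the three ends. The paths are the
\emph{legs}, and a leg may be a single vertex.

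The \emph{tripod tree} of height $0$ is a single vertex, its root. A tripod
tree of height $m+1$ is formed from a tripod with ends $r,x,y$ and two tripod
trees of height $m$, all disjoint, by identifying the two roots with $x$ and
$y$ respectively. Its root is $r$.

\begin{theorem}\label{tripodramsey}
For all $a,b\ge0$, every tripod tree of height $2(a+b)+1$ has a member of
$\TT_a\cup\TD_b$ as a rooted minor.
\end{theorem}

\begin{proof}
Suppose that a tripod $J$ with ends $r,x,y$ has digraphs $A$ and $B$ attached
at $x$ and $y$. We can delete $B-y$ and then reduce $J$ to a bidirected path
between $r$ and $x$. For the first kind this only needs deletions. For the
second kind, delete the leg ending at $y$ except for its vertex on the
triangle, and suppress that vertex. Call this \emph{pruning} $B$. The resulting
path has at least two vertices.

Now use induction on $a+b$. Prune one side of the top tripod, and let $S$ be
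the resulting path. Then $S\in\TT_0=\TD_0$, which settles the cases $a=0$ and
$b=0$. Otherwise, at the lower end of $S$ there is a tripod $J$ carrying tripod
trees $A$ and $B$ of height $2(a+b-1)+1$. Note that $\TT_j$ and $\TD_j$ are
closed under lengthening the path at the root.

Suppose that $J$ is of the first kind. By induction and \ref{local}, we can
replace each of $A$ and $B$ by a member of $\TT_{a-1}\cup\TD_b$. If one of them
is now in $\TD_b$, pruning the other gives a member of $\TD_b$. If both are in
$\TT_{a-1}$, then together with $J$ and $S$ they form a member of $\TT_a$. If
$J$ is of the second kind, argue in the same way with $\TT_a\cup\TD_{b-1}$.
\end{proof}

Tripods arise as the minor-minimal strong digraphs through three given
vertices. The count below is the classical ear argument for minimally strong
digraphs.

\begin{theorem}\label{tripod}
If $U$ is a set of three vertices of a strong digraph $J$, then $(J,U,U)$ has a
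tripod with set of ends $U$ as a rooted minor.
\end{theorem}

\begin{proof}
No allowed contraction merges two vertices of $U$. Replace $J$ by a strong
rooted minor with as few arcs as possible. Contractions preserve strong
connectivity, so every vertex outside $U$ has in- and out-degree at least $2$.
For a subdigraph $F$, let $\delta(F):=2|V(F)|-|E(F)|$. Summing degrees gives
$\delta(J)\le3$. If equality holds, then all in- and out-degrees are $1$ on $U$
and $2$ elsewhere.

An \emph{ear} of a strong subdigraph $F$ is a non-trivial path with only its
ends in $F$ and no arc in $F$, or a cycle with exactly one vertex in $F$. No
ear is a single arc, since deleting that arc would leave $J$ strong. An ear
with $i\ge1$ new vertices has $i+1$ arcs, so adding it increases $\delta$ by
$i-1\ge0$. As $J$ can be built from $F$ by adding ears,
$\delta(F)\le\delta(J)\le3$. In particular, every cycle has length at most $3$.

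If all cycles are digons, then $J$ is a bidirected tree with all its leaves in
$U$, and is therefore a tripod of the first kind.

Otherwise $J$ contains a triangle $C_1$. Then $\delta(J)=3$, so every vertex
has equal in- and out-degree. Hence the arcs of $J$ can be partitioned into
cycles $C_1,\dots,C_m$, ordered so that each $C_j$ with $j\ge2$ meets
$F_j:=C_1\cup\dots\cup C_{j-1}$. The cycle $C_j$ splits into ears of $F_j$, one
for each common vertex, and each has at least two arcs. So there is exactly one
common vertex. Since $\delta(C_1)=\delta(J)$, the cycle $C_j$ is a digon. Thus
$J$ is a triangle with a bidirected tree attached at each vertex. Each vertex
of $U$ is on exactly one of $C_1,\dots,C_m$, and each other vertex is on
exactly two. So $J$ is a tripod of the second kind.
\end{proof}

\section{Rich Digraphs}\label{sec:rich}

Every strong digraph is \emph{$0$-rich}. A strong digraph $H$ is
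\emph{$(n+1)$-rich} if
\begin{enumerate}
\item[(R1)] $H$ has two disjoint $n$-rich subdigraphs, and
\item[(R2)] for all $s,t\in V(H)$, possibly equal, some path of $H$ from $s$ to
$t$ is disjoint from an $n$-rich subdigraph of $H$.
\end{enumerate}
A recursion based on (R1) alone is used for cycle rank in~\cite{HKLW}, and
(R2) is modelled on the recursively defined classes of undirected graphs
in~\cite{GJNW}. This section has two goals.

\begin{theorem}\label{richbutterfly}
For $\ell\ge1$, every $130\ell^2$-rich digraph has $\Pi_\ell$, $\Sigma_\ell$,
or a member of $\TT_\ell\cup\TD_\ell$ as a butterfly minor.
\end{theorem}

\begin{theorem}\label{richdirected}
For $\ell\ge0$, every $5\ell$-rich digraph has the bidirected $\Gamma_\ell$ as
a directed minor.
\end{theorem}

We start by rerouting paths around rich subdigraphs.

\begin{theorem}\label{reroute}
Let $G$ be an $(n+m)$-rich subdigraph of $H$, and let $P_1,\dots,P_m$ be paths
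in $H$. Then $G$ has an $n$-rich subdigraph $G'$ such that, for each $i$, some
path in $P_i\cup G$ with the same first and last vertex as $P_i$ avoids $G'$.
\end{theorem}

\begin{proof}
By iterating, it suffices to treat $m=1$. If $P_1$ avoids $G$, take $G'$ from
(R1). Otherwise, replace the part of $P_1$ between its first and last vertices
in $G$ by a path of $G$ given by (R2).
\end{proof}

It follows that a strong digraph with an $n$-rich subdigraph is itself
$n$-rich. In particular, $(n+1)$-rich digraphs are $n$-rich. We use these two
facts without comment.

\begin{theorem}\label{fork}
Let $H$ be $(n+5)$-rich and let $s,t\in V(H)$. Then $H$ has disjoint $n$-rich
subdigraphs $H_1$ and $H_2$ such that
\begin{enumerate}
\item[(i)] $s$ and $t$ lie in the same strong component of $H-V(H_1\cup H_2)$;
\item[(ii)] for $i=1,2$, the vertex $s$ and the subdigraph $H_i$ lie in the
same strong component of $H-V(H_{3-i})$.
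\end{enumerate}
\end{theorem}

\begin{proof}
Take disjoint $(n+4)$-rich subdigraphs $G_1,G_2$, and vertices
$g_i\in V(G_i)$. By \ref{reroute}, some $n-$rich $H_2\subseteq G_2$ is avoided
by paths in both directions between $s$ and $t$, and by paths in both
directions between $s$ and $g_1$. Now apply \ref{reroute} to $G_1$, with these
two paths between $s$ and $t$, and with paths in both directions between $s$
and $g_2$. We obtain an $n$-rich $H_1\subseteq G_1$. The new paths between $s$
and $t$ still avoid $H_2$, because $G_1$ does. This proves (i). The union of
$G_i$ and the two rerouted paths between $s$ and $g_i$ is strong and avoids
$H_{3-i}$. This proves (ii).
\end{proof}

Given $(H,s,t)$ and a subdigraph $H'$ of $H-\{s,t\}$, an \emph{in-path} for
$H'$ is a path from $s$ to $H'$ with only its last vertex in $H'$. An
\emph{out-path} is a path from $H'$ to $t$ with only its first vertex in $H'$.

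Whenever (i) and (ii) hold, each $H_i$ has an in-path $P_i$ and an out-path
$Q_i$ that avoid $H_{3-i}$. Replace the part of $P_2$ up to its last vertex on
$P_1$ by the corresponding part of $P_1$. Then $P_1$ and $P_2$ share only an
initial segment. Similarly, we can arrange that $Q_1$ and $Q_2$ share only a
final segment. We call four such paths \emph{connectors}, and write $s_i$ for
the last vertex of $P_i$ and $t_i$ for the first vertex of $Q_i$.

Say that $(H,s,t)$ is \emph{$n$-pinched} if it has a rooted minor $(K,r,r)$ in
which $K$ is $n$-rich. If $(H,s,t)$ is not $n$-pinched, then neither is any of
its rooted minors. Pinches will lead to tripod trees, and their absence to
ladder trees. This is a branching version of the alternative between cycle
chains and ladders in~\cite{HKLW}.

\begin{theorem}\label{pinch}
If an $n$-rich subdigraph $H'$ of $H-\{s,t\}$ has an in-path $P$ and an
out-path $Q$ that meet outside $H'$, then $(H,s,t)$ is $n$-pinched.
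\end{theorem}

\begin{proof}
Let $P$ end at $s'$ and let $Q$ start at $t'$. Let $x$ be the first vertex of
$P$ on $Q$, and let $y$ be the last vertex of $P$ on $xQt$. Then $W:=sPxQt$ is
a path avoiding $H'$. The path $t'Qx$ meets $W$ only in $x$, and $yPs'$ meets
$W$ only in $y$. Keep only $H'\cup W\cup t'Qx\cup yPs'$. Every vertex of $W$
before $y$ now has out-degree $1$. Since $x$ does not come after $y$ on $W$,
every vertex of $W$ after $y$ has in-degree $1$. So $W$ can be contracted to a
vertex $r$, which is both the entry and the exit. The result is strong and
contains $H'$, so it is $n$-rich.
\end{proof}

\begin{theorem}\label{onelevel}
Let $H$ be $(n+7)$-rich, and suppose that $(H,s,t)$ is not $n$-pinched. Then
$(H,s,t)$ has a rooted minor $A\parallel B$ or $A\circ B$ in which $A$ and $B$
are $n$-rich.
\end{theorem}

\begin{proof}
We first build the digon. By (R2), some path $R$ from $t$ to $s$ avoids an
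$(n+6)$-rich subdigraph $H'$. Take an in-path $P$ and an out-path $Q$ for $H'$,
ending at $s'$ and starting at $t'$ respectively. By \ref{pinch} they are
disjoint outside $H'$. Let $R'$ be a subpath of $R$ from a vertex $b$ of $Q$ to
a vertex $a$ of $P$, with no internal vertex in $P\cup Q$. Keep only
$H'\cup P\cup Q\cup R'$. The vertices of $P$ before $a$ have out-degree $1$,
and those of $Q$ after $b$ have in-degree $1$. Contract $sPa$ and $bQt$, and
suppress the remaining internal vertices of the three paths. This leaves $H'$
together with $s$, $t$ and the arcs $ss'$, $t't$, $ts$.

Deleting $ts$ and contracting the other two arcs shows that $(H',s',t')$ is a
rooted minor of $(H,s,t)$. So it is not $n$-pinched. Repeat the construction in
$(H',s',t')$, now with a path from $s'$ to $t'$ avoiding an $(n+5)$-rich
subdigraph $G$. This time $R'$ runs from a vertex $a$ of the in-path $P$ to a
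vertex $b$ of the out-path $Q$. We can contract $s'Pa$ because its vertices
other than $s'$ have in-degree $1$, and $bQt'$ because its vertices other than
$t'$ have out-degree $1$. This reduces $H'$ to $G$ together with $s'$, $t'$ and
arcs $s'u$, $vt'$, $s't'$, for some $u,v\in V(G)$. Apply \ref{local}, and then
contract $ss'$ and $t't$. We obtain a rooted minor of $(H,s,t)$ consisting of
$G$, a digon on $\{s,t\}$, and the arcs $su$ and $vt$. As before, $(G,u,v)$ is
not $n$-pinched.

Apply \ref{fork} to $(G,u,v)$ to obtain $H_1$ and $H_2$, and choose connectors.
By \ref{pinch}, $P_i$ and $Q_i$ are disjoint outside $H_i$.

\smallskip
\noindent\textbf{Case 1.} $Q_1$ avoids $P_2$, and $Q_2$ avoids $P_1$.

Keep only $H_1$, $H_2$ and the connectors. The out-tree
$(P_1\cup P_2)-\{s_1,s_2\}$ and the in-tree $(Q_1\cup Q_2)-\{t_1,t_2\}$ are
disjoint. Contracting them leaves $H_1\cup H_2$ together with $u$, $v$ and the
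arcs $us_1$, $us_2$, $t_1v$, $t_2v$.

\smallskip
\noindent\textbf{Case 2.} Otherwise; by symmetry, $Q_1$ meets $P_2$.

Let $x$ be the first vertex of $Q_1$ on $P_2$, and let $M$ be the path
$t_1Q_1xP_2s_2$. The vertex $x$ lies outside $H_1\cup H_2$, and hence lies on
neither $P_1$ nor $Q_2$. By the definition of connectors, $xP_2s_2$ avoids
$P_1$, and $t_1Q_1x$ avoids $Q_2$. So no internal vertex of $M$ is in
$P_1\cup H_1\cup H_2\cup Q_2$. Following $M$, a path of $H_2$ from $s_2$ to
$t_2$, and then $Q_2$ gives an out-path for $H_1$. Therefore $P_1$ avoids
$Q_2$, by \ref{pinch}. Keep only $P_1\cup H_1\cup M\cup H_2\cup Q_2$, and
suppress the internal vertices of the three paths. This leaves $H_1\cup H_2$
together with $u$, $v$ and the arcs $us_1$, $t_1s_2$, $t_2v$.

\smallskip
In either case, apply \ref{local} and then contract $su$ and $vt$. With
$A:=(H_1,s_1,t_1)$ and $B:=(H_2,s_2,t_2)$, we obtain $A\parallel B$ in Case~1
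and $A\circ B$ in Case~2.
\end{proof}

\begin{theorem}\label{findladder}
Let $H$ be $(n+7m+7)$-rich, and suppose that $(H,s,t)$ is not $n$-pinched. Then
$(H,s,t)$ has a ladder tree of height $m$ as a rooted minor.
\end{theorem}

\begin{proof}
As $(H,s,t)$ is not $(n+7m)$-pinched, \ref{onelevel} gives a rooted minor
$A\parallel B$ or $A\circ B$ in which $A$ and $B$ are $(n+7m)$-rich. If $m=0$,
delete $A$ and $B$. Otherwise, neither $A$ nor $B$ is $n$-pinched, by
\ref{discard}. By induction and \ref{local}, both can be replaced by ladder
trees of height $m-1$.
\end{proof}

\begin{proof}[Proof of \ref{richbutterfly}]
Let $c:=14\ell+12$. We show by induction on $m$ that if $H$ is $cm$-rich and
has neither $\Pi_\ell$ nor $\Sigma_\ell$ as a butterfly minor, then for all
$s,t\in V(H)$, some tripod tree of height $m$ is a rooted minor of $(H,s,t)$.
Since $c(4\ell+1)\le130\ell^2$, the result then follows from
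\ref{tripodramsey} with $a=b=\ell$.

For $m=0$, keep only a path from $s$ to $t$ and contract it. Let $m\ge1$ and
$n:=c(m-1)+5$, so that $cm=n+14\ell+7$. By \ref{ladderramsey}, no ladder tree
of height $2\ell$ is a rooted minor of $(H,s,t)$. Hence, by \ref{findladder},
$(H,s,t)$ has a rooted minor $(K,r,r)$ in which $K$ is $n$-rich.

Apply \ref{fork} to $(K,r,r)$ to obtain $c(m-1)$-rich subdigraphs $H_1$ and
$H_2$. Choose connectors, and delete everything else. Now $H_i$ is entered only
at $s_i$ and left only at $t_i$. By induction and \ref{local}, we can replace
$(H_i,s_i,t_i)$ by a tripod tree $A_i$ of height $m-1$, with root $a_i$. The
connectors become paths in both directions between $r$ and $a_1$, and between
$r$ and $a_2$. Their union $J$ is strong and meets $A_i$ only in $a_i$. By
\ref{tripod} and \ref{local}, we can replace $J$ by a tripod with ends
$r,a_1,a_2$. This gives a tripod tree of height $m$.
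\end{proof}

\begin{proof}[Proof of \ref{richdirected}]
Add the contraction of cycles to the allowed operations. Then \ref{local} still
holds, and any strong subdigraph can be contracted to a vertex. We show by
induction on $\ell$ that if $H$ is $5\ell$-rich, then every $(H,s,t)$ can be
reduced to the bidirected $\Gamma_\ell$, with its root as entry and exit. For
$\ell=0$, contract $H$.

For $\ell\ge1$, take $5(\ell-1)$-rich subdigraphs $H_1$ and $H_2$ from
\ref{fork}. Contract the strong component of $H-V(H_1\cup H_2)$ containing $s$
and $t$ to a vertex $r$. Then (i) and (ii) hold with $s=t=r$, and every cycle
through $r$ meets $H_1\cup H_2$. Choose connectors. The out-tree
$(P_1\cup P_2)-\{s_1,s_2\}$ and the in-tree $(Q_1\cup Q_2)-\{t_1,t_2\}$ meet
only in $r$, since otherwise their union would contain a cycle through $r$.
Keep only $H_1$, $H_2$ and the connectors, and contract both trees. What
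remains is $H_1\cup H_2$ together with $r$ and the arcs $rs_i$ and $t_ir$ for
$i=1,2$. Now apply induction to each $(H_i,s_i,t_i)$.
\end{proof}

\section{Finding Rich Digraphs}\label{sec:find}

A \emph{haven of order $k+1$} in a digraph $D$ assigns to every set $X$ of at
most $k$ vertices a strong component $\beta(X)$ of $D-X$, in such a way that
$\beta(Y)\subseteq\beta(X)$ whenever $X\subseteq Y$. Call $D$
\emph{$k$-narrow} if it has no haven of order $k+1$. Johnson, Robertson,
Seymour and Thomas~\cite{JRST} proved that every digraph $D$ with $\dtw(D)<k$
is $k$-narrow, and this is all we need to know about directed treewidth here.

Subdigraphs of $k$-narrow digraphs are $k$-narrow. Indeed, a haven $\beta$ in a
subdigraph $H$ gives one in $D$, by assigning to $X$ the strong component of
$D-X$ containing $\beta(X\cap V(H))$. Our aim in this section is to prove:

\begin{theorem}\label{findrich}
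Let $k\ge1$ and $n\ge0$. Every $k$-narrow digraph $D$ with $\dpw(D)>3kn$ has an
$n$-rich subdigraph.
\end{theorem}

For $A\subseteq V(D)$, let $\partial A$ be the set of vertices outside $A$ that
have an out-neighbour in $A$. The function
$|\partial A|=|A\cup\partial A|-|A|$ is submodular, since it is a coverage
function minus a modular function. A \emph{$p$-sweep} is a sequence of sets
$A_0=\emptyset,A_1,\dots,A_m$ such that $|A_i\setminus A_{i-1}|\le1$ and
$|\partial A_i|\le p$ for all $i\ge1$. The sets need not be nested.

Our first lemma is a form of the known monotonicity of digraph searching
(see~\cite{Barat,YC}). The argument is that of Bienstock and
Seymour~\cite{BS}.

\begin{theorem}\label{sweep}
For $p\ge0$, a digraph $D$ has a $p$-sweep ending in $V(D)$ if and only if
$\dpw(D)\le p$.
\end{theorem}

\begin{proof}
Given a decomposition with bags of size at most $p+1$, list the vertices as
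$v_1,\dots,v_n$ in the order of their last bags. Then
$\partial\{v_1,\dots,v_i\}$ lies in the last bag containing $v_i$, and does not
include $v_i$. So the initial segments form a $p$-sweep.

Conversely, among the $p$-sweeps of a fixed length $m$ that end in $V(D)$,
choose one minimising $\sum|\partial A_i|$ and then $\sum|A_i|$. Let $1<i<m$.
The condition on differences is preserved if we replace $A_i$ by
$A_{i-1}\cup A_i$, and also if we replace $A_{i-1}$ by $A_{i-1}\cap A_i$. The
first replacement shows that $|\partial(A_{i-1}\cup A_i)|\ge|\partial A_i|$. By
submodularity, $|\partial(A_{i-1}\cap A_i)|\le|\partial A_{i-1}|$, so the
second shows that $A_{i-1}\subseteq A_i$. After dropping repeated terms, we
have $A_i=\{v_1,\dots,v_i\}$ for some ordering of the vertices. The bags
$\{v_i\}\cup\partial A_i$ form the required decomposition.
\end{proof}

The next proof extracts a haven from the sets that can be swept. These sets
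play the role of the blockages of~\cite{BRST,Erde}.

\begin{theorem}\label{incomparable}
Let $q\ge0$, and let $D$ be $k$-narrow with $\dpw(D)>q+k$. Then there are a set
$X$ of at most $k$ vertices and two strong components of $D-X$, each of
directed pathwidth greater than $q$, such that no path of $D-X$ meets both.
\end{theorem}

\begin{proof}
Suppose not. We identify strong components with their vertex sets. A set $C$ is
\emph{heavy} if $\dpw(D[C])>q$. A set is \emph{swept} if it is contained in the
last term of some $(q+k)$-sweep. Subsets of swept sets are swept, and $V(D)$ is
not swept, by \ref{sweep}. A set $A$ is \emph{$X$-closed} if
$\partial A\subseteq X$. Unions of $X$-closed sets are $X$-closed. We claim:
\begin{enumerate}
\item[$(*)$] Let $|X|\le k$, and let $A\subseteq A'$ be $X$-closed sets with
$A$ swept. If $C:=A'\setminus A$ is contained in $X$ or is not heavy, then $A'$
is swept.
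\end{enumerate}
Since $|\partial A|\le k$, we can append $A$ to a sweep whose last term
contains it. If $C\subseteq X$, continue by adding the vertices of $C$ one at a
time. Every set so obtained is $X$-closed. If $C$ is not heavy, use \ref{sweep}
to take a $q$-sweep $C_0,\dots,C_m=C$ of $D[C]$, and continue with the sets
$A\cup C_j$. Each vertex of $\partial(A\cup C_j)$ lies in $X$ or in
$C\cap\partial C_j$, so there are at most $k+q$ of them. This proves $(*)$.

Let $|X|\le k$. An \emph{$X$-ordering} is a list of the strong components of
$D-X$ with no arc from a later component to an earlier one. The union of any
initial segment is $X$-closed. The empty set is swept, and $V(D)\setminus X$ is
not, by $(*)$. So there is a unique component such that the union of its
predecessors is swept, but ceases to be swept when that component is added.
Call it the \emph{pivot} of the ordering. By $(*)$, the pivot is heavy.

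All $X$-orderings have the same pivot. To see this, suppose that two of them
have distinct pivots $C$ and $C'$. Both are heavy, so by our assumption we may
suppose that $D-X$ has a path from $C$ to $C'$. Let $A$ be the union of the
predecessors of $C'$ in the second ordering. Then $A$ is swept and $X$-closed,
and contains $C$. A heavy predecessor of $C$ in the first ordering is joined to
$C$ by a path of $D-X$. This path must be directed towards $C$, so that
predecessor also lies in $A$. Now add to $A$ the predecessors of $C$ in the
first ordering, in order. Each step adds either nothing or a component that is
not heavy. By $(*)$ the final set is swept, contrary to $C$ being the pivot.

Let $\beta(X)$ be this common pivot. Suppose that $X\subseteq Y$ and
$|Y|\le k$. Fix an $X$-ordering, let $A$ be the union of the predecessors of
$\beta(X)$, and let $A':=A\cup\beta(X)$. Obtain a $Y$-ordering by replacing
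each component $C$ with a topologically ordered list of the strong components
of $D[C\setminus Y]$. Both $A\setminus Y$ and $A'\setminus Y$ are unions of
initial segments of this ordering. The first is swept. The second is not, since
otherwise $(*)$, applied to the $Y$-closed sets $A'\setminus Y$ and $A'$, would
show that $A'$ is swept. Hence $\beta(Y)\subseteq\beta(X)$. So $\beta$ is a
haven of order $k+1$, a contradiction.
\end{proof}

We can now find paths whose deletion costs little.

\begin{theorem}\label{removable}
Let $k\ge1$, let $D$ be strong and $k$-narrow, and let $s,t\in V(D)$. Then some
path $P$ from $s$ to $t$ satisfies $\dpw(D-V(P))\ge\dpw(D)-3k$.
\end{theorem}

\begin{proof}
Let $q$ be the maximum of $\dpw(D-V(P))$ over all paths $P$ from $s$ to $t$.
Call a set $C$ \emph{heavy} if $\dpw(D[C])>q$. Every path from $s$ to $t$ meets
every heavy set. By an \emph{$S$--$T$ path} we mean any path that starts in $S$
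and ends in $T$. It suffices to prove the following statement, and to apply it
with $(G,S,T)=(D,\{s\},\{t\})$.

\smallskip
\emph{Let $G$ be an induced subdigraph of $D$, let $S,T\subseteq V(G)$ have
size at most $k$, and let $Z:=V(G)\setminus(S\cup T)$. Suppose that $G$ has an
$S$--$T$ path, and that every such path meets every heavy subset of $Z$. Then
$G$ has a directed path-decomposition with bags of size at most $q+3k+1$, whose
first bag contains $T$ and whose last bag contains $S$.}

\smallskip
We use induction on $|Z|$. A \emph{cut} is a set of at most $k$ vertices of $Z$
that meets every $S$--$T$ path of $G$.

\smallskip
\noindent\textbf{Case 1.} There is no cut.

Let $X\subseteq Z$ with $|X|\le k$, and take a shortest $S$--$T$ path of $G-X$.
Its interior lies in $G[Z]-X$ and meets every heavy subset of $Z$. So the
conclusion of \ref{incomparable} fails for $G[Z]$, and therefore
$\dpw(G[Z])\le q+k$. Add $S\cup T$ to every bag of an optimal decomposition of
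$G[Z]$.

\smallskip
\noindent\textbf{Case 2.} There is a cut.

Let $X$ be an inclusion-minimal cut, and note that $X\ne\emptyset$. Let $R$ be
the set of vertices from which $T$ can be reached in $G-X$. Then $T\subseteq R$
and $S\cap R=\emptyset$. By minimality, for each $x\in X$ some $S$--$T$ path
$P_x$ meets $X$ exactly in $x$. Its vertices after $x$ lie in $R$, and its
vertices before $x$ lie outside $R\cup X$.

Let $G_1:=G[R\cup X]$ and $G_2:=G-R$. The paths $P_x$ show that $G_1$ has an
$X$--$T$ path and that $G_2$ has an $S$--$X$ path. Any $X$--$T$ path of $G_1$,
starting at $x$ say, extends along $P_x$ to an $S$--$T$ path of $G$ with no new
vertex in $G_1$. Likewise, any $S$--$X$ path of $G_2$ extends to an $S$--$T$
path of $G$ with no new vertex in $G_2$. The sets $V(G_1)\setminus(X\cup T)$
and $V(G_2)\setminus(S\cup X)$ are contained in $Z\setminus X$. Hence induction
applies to $(G_1,X,T)$ and to $(G_2,S,X)$.

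Place the decomposition of $G_1$ before that of $G_2$. The two digraphs share
exactly the vertices of $X$, and $X$ lies in both bags at the junction. By the
definition of $R$, every arc of $G$ that is in neither $G_1$ nor $G_2$ goes
from $R$ to $V(G_2)\setminus X$. So this is the required decomposition of $G$.
\end{proof}

\begin{proof}[Proof of \ref{findrich}]
We may assume that $D$ is strong, and we show by induction on $n$ that $D$ is
$n$-rich. This is clear for $n=0$, so let $n\ge1$. By induction, every
subdigraph of directed pathwidth greater than $3k(n-1)$ has an $(n-1)$-rich
subdigraph. Now (R1) follows from \ref{incomparable} with $q=3k(n-1)$, and (R2)
follows from \ref{removable}.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

We first obtain \ref{bounded} and \ref{dirminor}, with explicit constants.

\begin{theorem}\label{explicit}
Let $k,\ell\ge1$, and let $D$ be a digraph with $\dtw(D)<k$.
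\begin{enumerate}
\item[(i)] If $\dpw(D)>390k\ell^2$, then $D$ has $\Pi_\ell$, $\Sigma_\ell$, or
a member of $\TT_\ell\cup\TD_\ell$ as a butterfly minor.
\item[(ii)] If $\dpw(D)>15k\ell$, then $D$ has the bidirected $\Gamma_\ell$ as
a directed minor.
\end{enumerate}
\end{theorem}

\begin{proof}
The digraph $D$ is $k$-narrow. By \ref{findrich}, it has a $130\ell^2$-rich
subdigraph in (i) and a $5\ell$-rich subdigraph in (ii). Apply
\ref{richbutterfly} and \ref{richdirected} respectively.
\end{proof}

Next comes \ref{main}, with $g$ as in \ref{grid}.

\begin{theorem}\label{explicitmain}
For $\ell\ge1$, every digraph $D$ with $\dpw(D)>390\ell^2g(\ell)$ has an
obstruction of index $\ell$ as a butterfly minor.
\end{theorem}

\begin{proof}
If $\dtw(D)\ge g(\ell)$, apply \ref{grid}. Otherwise apply \ref{explicit}(i)
with $k=g(\ell)$.
\end{proof}

In particular, any polynomial bound in \ref{grid} gives a polynomial bound in
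\ref{main}. See~\cite{HKMM} for an elementary bound on $g$, and the recent
preprint~\cite{CILNS} concerning a polynomial one. We end with the two directed
analogues of \ref{forest}.

\begin{theorem}
Let $\mathcal C$ be a class of digraphs.
\begin{enumerate}
\item[(i)] If $\mathcal C$ is closed under butterfly minors, then it has
bounded directed pathwidth if and only if, for some $\ell\ge1$, it contains no
obstruction of index at least $\ell$.
\item[(ii)] If $\mathcal C$ is closed under directed minors, then it has
bounded directed pathwidth if and only if it omits some cylindrical grid and
some bidirected tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are necessary by \ref{unbounded}. The condition in (i) is
sufficient by \ref{explicitmain}. For (ii), every tree is a minor of some
$\Gamma_\ell$, and contracting an edge corresponds to contracting a digon. So
$\mathcal C$ omits the bidirected $\Gamma_\ell$ for some $\ell\ge1$. By
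\ref{grid} it has bounded directed treewidth, and \ref{explicit}(ii) then
bounds its directed pathwidth.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barat} J.~Bar\'at. Directed path-width and monotonicity in digraph
searching. \emph{Graphs Combin.} 22 (2006), 161--172.

\bibitem{BRST} D.~Bienstock, N.~Robertson, P.~Seymour and R.~Thomas. Quickly
excluding a forest. \emph{J. Combin. Theory Ser. B} 52 (1991), 274--283.

\bibitem{BS} D.~Bienstock and P.~Seymour. Monotonicity in graph searching.
\emph{J. Algorithms} 12 (1991), 239--245.

\bibitem{CILNS} V.~Campos, A.~Ibiapina, R.~Lopes, R.~Nogueira and I.~Sau.
Toward a human-friendly proof of a polynomial bound for the Directed Grid
Theorem. arXiv:2611.34710, 2026.

\bibitem{DT} T.~N.~Dang and R.~Thomas. Minors of two-connected graphs of large
path-width. arXiv:1712.04549, 2017.

\bibitem{Erde} J.~Erde. Directed path-decompositions. arXiv:1711.00718, 2017.

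\bibitem{FS} A.~Fradkin and P.~Seymour. Tournament pathwidth and topological
containment. \emph{J. Combin. Theory Ser. B} 103 (2013), 374--384.

\bibitem{GJNW} C.~Groenland, G.~Joret, W.~Nadara and B.~Walczak. Approximating
pathwidth for graphs of small treewidth. \emph{ACM Trans. Algorithms} 19
(2023).

\bibitem{HKMM} M.~Hatzel, S.~Kreutzer, M.~G.~Milani and I.~Muzi. Cycles of
well-linked sets II: an elementary bound for the Directed Grid Theorem.
arXiv:2602.11716, 2026.

\bibitem{HKLW} M.~Hatzel, O.~Kwon, M.~Lee and S.~Wiederrecht. Unavoidable
butterfly minors in digraphs of large cycle rank. arXiv:2507.11814, 2025.

\bibitem{HJMW} T.~Huynh, G.~Joret, P.~Micek and D.~R.~Wood. Seymour's
conjecture on $2$-connected graphs of large pathwidth. arXiv:1801.01833, 2018.

\bibitem{JRST} T.~Johnson, N.~Robertson, P.~D.~Seymour and R.~Thomas. Directed
tree-width. \emph{J. Combin. Theory Ser. B} 82 (2001), 138--154.

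\bibitem{KK} K.~Kawarabayashi and S.~Kreutzer. The Directed Grid Theorem. In
\emph{Proc. 47th STOC} (2015), 655--664.

\bibitem{KZ} S.~Kintali and Q.~Zhang. Forbidden directed minors and
Kelly-width. arXiv:1308.5170, 2013.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. I. Excluding a
forest. \emph{J. Combin. Theory Ser. B} 35 (1983), 39--61.

\bibitem{YC} B.~Yang and Y.~Cao. Digraph searching, directed vertex separation
and directed pathwidth. \emph{Discrete Appl. Math.} 156 (2008), 1822--1837.

\end{thebibliography}

\end{document}
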